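\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\bb}{\mathbb}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}
\title{Normal Moore spaces and the singular cardinals hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Product Measure Extension Axiom (PMEA) implies that every normal Moore space is metrizable. The standard models of these two statements come from forms of strong compactness and satisfy the Singular Cardinals Hypothesis (SCH). We prove that neither statement implies SCH. Relative to two supercompact cardinals, PMEA is consistent with $\square_{\cont}$ together with the existence of a cardinal $\mu > \cont$ of countable cofinality such that $\mu^\omega = \mu^{++}$. To do so, we show that adding $\kappa$ random reals, for $\kappa$ inaccessible, forces PMEA if and only if $\kappa$ is strongly tall, and that SCH can fail above a strongly tall cardinal. The cardinal $\mu$ in our model is not a strong limit. We use covering matrices to show that this is necessary for so small a failure: under PMEA, a strong limit $\mu > \omega$ of countable cofinality satisfies either $2^\mu = \mu^+$ or $2^\mu > \mu^{+\cont}$.
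\end{abstract}
\maketitle

\section{Introduction}

Principles whose consistency is proved using strongly compact cardinals tend to inherit the effect of these cardinals on cardinal arithmetic. Solovay \cite{solovay74} proved that the singular cardinals hypothesis (SCH) holds above a strongly compact cardinal, and SCH was later derived from Rado's conjecture \cite{todorcevic} and from the proper forcing axiom \cite{viale}, among other principles. In this paper we consider whether it also follows from the normal Moore space conjecture (NMSC), the assertion that every normal Moore space is metrizable.

Nyikos \cite{nyikos} derived NMSC from the product measure extension axiom (PMEA), which Kunen had shown to hold after adding $\kappa$ random reals when $\kappa$ is strongly compact (see \cite{fremlin}). Dow, Tall, and Weiss \cite{dtw} obtained NMSC by adding Cohen reals instead, and Bagaria and da Silva \cite{bds} showed that an $\omega_1$-strongly compact cardinal suffices. All of these models satisfy SCH, by \cite{solovay74} and \cite{bm}, and Prikry \cite{prikry} obtained an analogue of Solovay's theorem from a strengthening of PMEA. In the other direction, Fleissner \cite{fleissner} proved that, if NMSC holds and $\mu$ is a singular strong limit cardinal of countable cofinality, then either SCH fails at $\mu$ or $\square_\mu$ fails. The known lower bounds for the strength of NMSC come from this theorem, and the failure of square is now known to be weaker than had been expected \cite{bls}. One would therefore like to know which other consequences of strong compactness follow from NMSC or PMEA. We show that SCH does not.

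We proceed in four steps. In Section \ref{tallsect}, we show that the exact hypothesis needed for Kunen's theorem is strong tallness, a notion introduced by Hamkins \cite{hamkins}. In Section \ref{cohensect}, we show how to make a cardinal strongly tall after Prikry-type forcing has been done above it. In Section \ref{mainsect}, we prove the main result: PMEA, and hence NMSC, is consistent with the failure of SCH, and with $\square_{\cont}$ at the same time. The failure occurs at a cardinal between $\cont$ and $2^{\cont}$. In Section \ref{stronglimitsect}, we prove that PMEA severely restricts failures of SCH at strong limit cardinals. We do not know whether it rules them out.

We follow \cite{jech} for notation and background. In particular, SCH is the statement that $\mu^{\cf(\mu)} = \mu^+$ whenever $\mu$ is singular and $2^{\cf(\mu)} < \mu$. We write $\cont$ for $2^\omega$. A \emph{total measure} on a set $I$ is a countably additive probability measure defined on all of $\mathcal{P}(I)$. It is \emph{$\kappa$-additive} if every union of fewer than $\kappa$ null sets is null. A poset is \emph{$\kappa$-closed} if decreasing sequences of length less than $\kappa$ have lower bounds. The Boolean value of a statement $\varphi$ is denoted by $\|\varphi\|$.

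\section{Measure extension and strongly tall cardinals} \label{tallsect}

\begin{definition}
PMEA is the assertion that, for every cardinal $\lambda$, the usual product measure on ${^\lambda}2$ extends to a $\cont$-additive total measure.
\end{definition}

\begin{fact}[Nyikos \cite{nyikos}] \label{nyikosfact}
PMEA implies that every normal first countable space is collectionwise normal, and hence that every normal Moore space is metrizable.
\end{fact}

\begin{definition}
An uncountable cardinal $\kappa$ is \emph{strongly tall} if, for every ordinal $\lambda$, there is a $\kappa$-complete ultrafilter whose ultrapower embedding $j$ has critical point $\kappa$ and satisfies $j(\kappa) > \lambda$.
\end{definition}

Equivalently, for every cardinal $\lambda$ there are a set $I$, a $\kappa$-complete ultrafilter $U$ on $I$, and $\lambda$ functions from $I$ to $\kappa$ which are pairwise distinct modulo $U$. Strongly compact cardinals are strongly tall.

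For an infinite ordinal $\gamma$, let $\bb{M}(\gamma)$ be the measure algebra of ${^\gamma}2$. If $\kappa$ is inaccessible, then $\bb{M}(\kappa)$ is c.c.c., has size $\kappa$, and forces $\cont = \kappa$. The forward direction of the next theorem is the argument of Solovay \cite{solovay71} and Kunen, which we repeat in order to check that it uses only strong tallness.

\begin{theorem} \label{randomthm}
Suppose $\kappa$ is inaccessible. Then $\kappa$ is strongly tall if and only if $\bb{M}(\kappa)$ forces PMEA.
\end{theorem}

\begin{proof}
Let $\bb{M} = \bb{M}(\kappa)$. Suppose first that $\kappa$ is strongly tall, and fix a cardinal $\lambda$. Let $U$ be a $\kappa$-complete ultrafilter on a set $I$ whose ultrapower $j : V \rightarrow M$ satisfies $j(\kappa) > \kappa + \lambda$, and let $s = [\mathrm{id}]_U$. For $\alpha < \lambda$, choose $g_\alpha : I \rightarrow \kappa$ with $j(g_\alpha)(s) = \kappa + \alpha$. As $M$ is closed under countable sequences, we may identify $j(\bb{M})$ with $\bb{M}(j(\kappa))$, and then $j \restriction \bb{M}$ is the natural inclusion. For $b \in j(\bb{M})$, let $E(b) : {^\kappa}2 \rightarrow [0,1]$ be a Baire function representing the conditional expectation of $b$ with respect to $\bb{M}$.

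Let $r \in {^\kappa}2$ be $\bb{M}$-generic over $V$. For a name $\dot{Y}$ for a subset of $I$, set
\[
b(\dot{Y}) = \|s \in j(\dot{Y})\| \in j(\bb{M}) \qquad \text{and} \qquad m(\dot{Y}^r) = E(b(\dot{Y}))(r).
\]
If $a \in \bb{M}$ forces $\dot{Y} = \dot{Z}$, then $a \wedge b(\dot{Y}) = a \wedge b(\dot{Z})$, so the two conditional expectations agree almost everywhere on $a$. Thus $m$ is well defined, and $m(I) = 1$. Suppose $\gamma < \kappa$ and $\langle \dot{Y}_i \mid i < \gamma \rangle$ are forced to be pairwise disjoint with union $\dot{Y}$. Since $j(\gamma) = \gamma$, the values $b(\dot{Y}_i)$ are pairwise disjoint and have join $b(\dot{Y})$. Only countably many are nonzero, so $m(\dot{Y}^r) = \sum_{i < \gamma} m(\dot{Y}_i^r)$. Hence $m$ is a $\kappa$-additive total measure on $I$ in $V[r]$.

Define $\Phi : I \rightarrow {^\lambda}2$ by $\Phi(x)(\alpha) = r(g_\alpha(x))$. Let $t$ be a finite partial function from $\lambda$ to $2$, and let $\dot{Y}$ name $\{x \in I \mid t \subseteq \Phi(x)\}$. Then $b(\dot{Y})$ is the cylinder which prescribes the value $t(\alpha)$ at coordinate $\kappa + \alpha$ for each $\alpha \in \mathrm{dom}(t)$. This cylinder is independent of $\bb{M}$, so $m(\dot{Y}^r) = 2^{-|t|}$. The image of $m$ under $\Phi$ therefore extends the product measure.

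Conversely, suppose $\bb{M}$ forces PMEA, and fix a regular $\lambda > \kappa$. Let $I = {^\lambda}\bb{M}$, and regard $x \in I$ as a name for an element of ${^\lambda}2$ whose value at $\alpha$ is $1$ with Boolean value $x(\alpha)$. In the extension, evaluation maps $I$ onto ${^\lambda}2$. By pushing a measure given by PMEA along a right inverse of this map, we obtain a name $\dot{m}$ for a $\kappa$-additive total measure on $I$ for which the preimage of every product-null set is null.

In $V$, let $J$ be the set of $A \subseteq I$ which are forced to be $\dot{m}$-null. This is a proper $\kappa$-complete ideal. It is $\omega_1$-saturated because, by the c.c.c., given $\omega_1$ nonzero conditions, some condition forces that uncountably many of them lie in the generic filter. Since $2^\omega < \kappa$, Tarski's theorem on saturated ideals provides $A \notin J$ such that $U = \{B \subseteq I \mid A \setminus B \in J\}$ is a $\kappa$-complete ultrafilter.

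We claim that $|{^I}\kappa / U| \geq \lambda$. Otherwise, as $|\bb{M}| = \kappa$, there are distinct ordinals $\alpha_n < \lambda$, for $n < \omega$, such that the functions $x \mapsto x(\alpha_n)$ are all equal modulo $U$. Then the set $B$ of those $x$ which are constant on $\{\alpha_n \mid n < \omega\}$ is in $U$. But evaluation is forced to map $B$ into a product-null set, so $B \in J$. This gives $A \in J$, a contradiction.
\end{proof}

\section{Ultrafilters on Cohen algebras} \label{cohensect}

In view of Theorem \ref{randomthm}, our goal is to violate SCH above a strongly tall cardinal $\kappa$. We will take a second large cardinal $\theta$, force $2^\kappa = \theta$, and convert ultrafilters associated with $\theta$ into ones associated with $\kappa$. The use of Cohen functions to represent many ordinals in an ultrapower goes back to Woodin. The closest earlier constructions known to us are those of Apter and Gitik \cite{ag} on strong tallness and of Gitik \cite{gitik20} on the least $\omega_1$-strongly compact cardinal, and Lemma \ref{talllemma} is in their spirit. The main new step is Lemma \ref{separatinglemma}.

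Let $\kappa$ be inaccessible. For an ordinal $\lambda \geq \kappa$, let $\bb{C}(\lambda)$ be the poset of partial functions from $\lambda$ to $\kappa$ of size less than $\kappa$, ordered by reverse inclusion. It is $\kappa$-closed and $\kappa^+$-c.c. Let $\bb{B}(\lambda)$ be its regular open algebra. Every element of $\bb{B}(\lambda)$ is a join of at most $\kappa$ conditions, so two models with the same $\kappa$-sequences of ordinals compute the same $\bb{B}(\lambda)$. For distinct $\xi, \eta < \lambda$, let
\[
A_{\xi \eta} = \{p \in \bb{C}(\lambda) \mid \mathrm{dom}(p) = \{\xi, \eta\} \text{ and } p(\xi) \neq p(\eta)\}.
\]

\begin{definition}
Let $\kappa < \theta \leq \lambda$, and let $H$ be $\bb{C}(\theta)$-generic over $V$. An ultrafilter $W$ on $\bb{B}(\lambda)^V$ is \emph{separating over $H$} if:
\begin{enumerate}
\item $W$ is closed under meets of sequences in $V$ of length less than $\kappa$;
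\item $H \subseteq W$;
\item $\bigvee A_{\xi \eta} \in W$ whenever $\theta \leq \xi < \eta < \lambda$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{talllemma}
Suppose $\kappa$ is inaccessible, $\theta > \kappa$ is strongly tall, and $H$ is $\bb{C}(\theta)$-generic over $V$. Suppose that, for every $\lambda \geq \theta$, $V[H]$ contains an ultrafilter on $\bb{B}(\lambda)^V$ which is separating over $H$. Then $\kappa$ is strongly tall in $V[H]$.
\end{lemma}

\begin{proof}
In $V$, let $i : V \rightarrow N$ be the ultrapower by a $\theta$-complete ultrafilter on a set $I$, with $\lambda = i(\theta)$ as large as we wish, and let $s$ be the class of the identity function. Since $N$ is closed under $\kappa$-sequences, $i(\bb{B}(\theta)) = \bb{B}(\lambda)$. Also, $i(p) = p$ for $p \in \bb{C}(\theta)$. For a $\bb{C}(\theta)$-name $\dot{Y}$ for a subset of $I$, let $b(\dot{Y}) = \|s \in i(\dot{Y})\| \in \bb{B}(\lambda)$. In $V[H]$, let $W$ be separating over $H$, and let
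\[
U = \{\dot{Y}^H \mid b(\dot{Y}) \in W\}.
\]
If $p \in H$ forces $\dot{Y} = \dot{Z}$, then $p \wedge b(\dot{Y}) = p \wedge b(\dot{Z})$. As $p \in W$, the condition $b(\dot{Y}) \in W$ depends only on $\dot{Y}^H$. The map $b$ respects complements and intersections of fewer than $\kappa$ names, and every sequence of subsets of $I$ in $V[H]$ is the interpretation of a sequence of names in $V$. So $U$ is a $\kappa$-complete ultrafilter in $V[H]$.

Let $h = \bigcup H : \theta \rightarrow \kappa$. For $\theta \leq \xi < \lambda$, choose $f_\xi : I \rightarrow \theta$ in $V$ with $i(f_\xi)(s) = \xi$. If $\xi \neq \eta$ and $\dot{Y}$ is the natural name for $\{x \in I \mid h(f_\xi(x)) \neq h(f_\eta(x))\}$, then $b(\dot{Y}) = \bigvee A_{\xi \eta} \in W$. Thus the functions $h \circ f_\xi : I \rightarrow \kappa$ are pairwise distinct modulo $U$.
\end{proof}

If $\kappa$ were strongly compact in $V[H]$, separating ultrafilters would exist by compactness. Solovay's theorem excludes this once SCH fails above $\kappa$, so we obtain them from a preparation of the kind that Gitik and Shelah \cite{gs} used for strong cardinals.

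\begin{definition}
A poset $(\bb{Q}, \leq)$ with a second ordering ${\leq^*} \subseteq {\leq}$ is of \emph{Prikry type} if, for every $q \in \bb{Q}$ and every statement $\varphi$ of the forcing language, some $q' \leq^* q$ decides $\varphi$. It is \emph{$\alpha$-weakly closed} if $(\bb{Q}, \leq^*)$ is $\alpha$-closed.
\end{definition}

An $\alpha$-weakly closed Prikry-type poset adds no bounded subsets of $\alpha$. Examples are the $\alpha$-closed posets, with ${\leq^*} = {\leq}$, and Prikry forcing at a measurable cardinal $\geq \alpha$. The class is closed under two-step iterations, with the coordinatewise $\leq^*$. For longer iterations we use Gitik's Easton support iteration of Prikry-type forcings, about which we need only the following (see \cite{gitik86}, \cite{gs}, and \cite[Section 6.3]{gitik10}).

\begin{fact} \label{iterationfact}
Let $\langle \bb{P}_\alpha, \dot{\bb{R}}_\beta \mid \alpha \leq \gamma, \beta < \gamma \rangle$ be such an iteration. Suppose that each nontrivial stage $\alpha$ is inaccessible, that $\bb{P}_\alpha \subseteq V_\alpha$ at such a stage, and that $\dot{\bb{R}}_\alpha$ is forced to be $\alpha$-weakly closed and of Prikry type.
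\begin{enumerate}
\item If $\gamma$ is Mahlo and $\bb{P}_\alpha \in V_\gamma$ for all $\alpha < \gamma$, then $\bb{P}_\gamma = \bigcup_{\alpha < \gamma} \bb{P}_\alpha$, and $\bb{P}_\gamma$ is $\gamma$-c.c.
\item For $\alpha < \gamma$, $\bb{P}_\gamma$ factors as $\bb{P}_{\alpha + 1} * \dot{\bb{T}}$, where $\dot{\bb{T}}$ is forced to add no bounded subsets of the first nontrivial stage above $\alpha$.
\end{enumerate}
\end{fact}

Now let $\kappa$ be supercompact, and let $\ell : \kappa \rightarrow V_\kappa$ be a Laver function. Let $\bb{P} = \bb{P}_\kappa$ be the iteration which is trivial at $\alpha$ unless $\alpha$ is inaccessible, $\ell[\alpha] \subseteq V_\alpha$, and $\ell(\alpha) = (\dot{\bb{R}}, \chi)$, where $\chi$ is an ordinal and $\dot{\bb{R}}$ is a $\bb{P}_\alpha$-name for an $\alpha$-weakly closed Prikry-type poset. In that case, $\dot{\bb{R}}_\alpha = \dot{\bb{R}}$. By Fact \ref{iterationfact}, $\bb{P} \subseteq V_\kappa$, and $\kappa$ remains inaccessible after forcing with $\bb{P}$.

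\begin{lemma} \label{separatinglemma}
Let $G$ be $\bb{P}$-generic over $V$. Let $\bb{Q} \in V[G]$ be a $\kappa^+$-weakly closed Prikry-type poset, let $K$ be $\bb{Q}$-generic over $V[G]$, and let $V_0 = V[G * K]$. Let $\kappa < \theta \leq \lambda$, and let $H$ be $\bb{C}(\theta)^{V_0}$-generic over $V_0$. Then $V_0[H]$ contains an ultrafilter on $\bb{B}(\lambda)^{V_0}$ which is separating over $H$.
\end{lemma}

\begin{remark}
A supercompactness embedding $j$ need not lift through $\bb{Q}$, so we cannot apply $j$ to $\bb{C}(\lambda)^{V_0}$. However, each antichain of this poset is a copy of an element of $H(\kappa^+)$, and $\bb{Q}$ does not change $H(\kappa^+)$. We apply $j$ to these copies and glue the results together.
\end{remark}

\begin{proof}
Throughout, $\bb{C}(\lambda)$ and $\bb{B}(\lambda)$ are computed in $V_0$. In $V_0$, let $\mathcal{E}$ be the set of injections from $\kappa$ to $\lambda$, and let $\mathcal{A}$ be the set of subsets of $\bb{C}(\lambda)$ of size at most $\kappa$.

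In $V[G]$, $\bb{Q} * \dot{\bb{C}}(\theta)$ is $\kappa$-weakly closed and of Prikry type. Let $\dot{\bb{R}}$ be a $\bb{P}$-name for it which is forced to have these properties. Fix a strong limit cardinal $\chi > \lambda$ with $\dot{\bb{R}} \in H(\chi)$. Choose $j : V \rightarrow M$ with critical point $\kappa$ such that $j(\kappa) > \chi$, ${^\chi}M \subseteq M$, and $j(\ell)(\kappa) = (\dot{\bb{R}}, \chi)$. Then $j(\bb{P})$ factors in $M$ as $\bb{P} * \dot{\bb{R}} * \dot{\bb{T}}$, and it has no nontrivial stage in $(\kappa, \chi]$.

Let $M_1 = M[G * K * H]$. Since $M[G * K]$ is closed under $\chi$-sequences in $V_0$, the sets $\mathcal{E}$, $\mathcal{A}$, and $\bb{B}(\lambda)$ belong to $M_1$ and have size at most $\chi$ there. Let $T$ be $\bb{T}$-generic over $V_0[H]$, and let $M_2 = M_1[T]$. By Fact \ref{iterationfact},
\begin{equation} \label{nonew}
\text{every subset of } \mathcal{A} \text{ in } M_2 \text{ belongs to } M_1, \text{ and hence to } V_0[H].
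\end{equation}
As $j$ fixes each condition of $\bb{P}$, it lifts to $j : V[G] \rightarrow M_2$. In particular, $j(\kappa)$ is inaccessible in $M_2$. Let $\mathcal{H} = H(\kappa^+)^{V[G]} = H(\kappa^+)^{V_0}$. Each element of $\mathcal{H}$ has a $\bb{P}$-name in $H(\kappa^+)^V$, and $j \restriction H(\kappa^+)^V \in M$, so $j \restriction \mathcal{H} \in M_2$. The construction that follows can therefore be carried out in $M_2$.

For $e, f \in \mathcal{E}$, let $R_{ef} = \{(\alpha, \beta) \in \kappa \times \kappa \mid e(\alpha) = f(\beta)\}$, which is an element of $\mathcal{H}$. Define a relation on $\mathcal{E} \times j(\kappa)$ by
\[
(e, \alpha) \sim (f, \beta) \iff (\alpha, \beta) \in j(R_{ef}).
\]
We have that $R_{ee}$ is the identity, $R_{fe}$ is the inverse of $R_{ef}$, and the composite of $R_{ef}$ and $R_{fg}$ is contained in $R_{eg}$. By elementarity, $\sim$ is an equivalence relation. Let $X$ be the set of its classes, and define $e^* : j(\kappa) \rightarrow X$ by letting $e^*(\alpha)$ be the class of $(e, \alpha)$. Each $e^*$ is injective. If $e = f \circ \pi$, where $\pi : \kappa \rightarrow \kappa$, then $R_{ef}$ is the graph of $\pi$, and so
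\begin{equation} \label{compose}
e^* = f^* \circ j(\pi).
\end{equation}
For $\xi < \lambda$, let $\xi^* = e^*(\alpha)$, where $e \in \mathcal{E}$ and $\alpha < \kappa$ are such that $e(\alpha) = \xi$. Since $j(R_{ef}) \cap (\kappa \times \kappa) = R_{ef}$, the map $\xi \mapsto \xi^*$ is well defined and injective.

Let $\bb{C}^*$ be the poset, computed in $M_2$, of partial functions from $X$ to $j(\kappa)$ of size less than $j(\kappa)$. It is $j(\kappa)$-closed in $M_2$. If $q \in \bb{C}^*$ and $e \in \mathcal{E}$, then $q \circ e^* \in j(\bb{C}(\kappa))$.

Say that $e \in \mathcal{E}$ \emph{supports} $A \in \mathcal{A}$ if the range of $e$ includes the domain of every member of $A$. In this case, let $A^e = \{p \circ e \mid p \in A\}$, a subset of $\bb{C}(\kappa)$ which belongs to $\mathcal{H}$. Any family in $V_0$ of at most $\kappa$ members of $\mathcal{A}$ has a common support. Say that $q \in \bb{C}^*$ \emph{captures} $A$ if $q \circ e^*$ extends a member of $j(A^e)$, where $e$ supports $A$.

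\begin{claim}
Whether $q$ captures $A$ does not depend on the choice of $e$. If $A$ is a maximal antichain of $\bb{C}(\lambda)$, then the set of conditions capturing $A$ is dense and open in $\bb{C}^*$.
\end{claim}

\begin{proof}
The ranges of any two supports are included in the range of a third, so it suffices to compare supports $e$ and $f$ with $e = f \circ \pi$. Note that $\pi \in \mathcal{H}$. For every $u \in \bb{C}(\kappa)$, $u$ extends a member of $A^f$ if and only if $u \circ \pi$ extends a member of $A^e$. Apply $j$ to this statement, take $u = q \circ f^*$, and use (\ref{compose}).

If $A$ is a maximal antichain, then $A^e$ is a maximal antichain of $\bb{C}(\kappa)$. Given $q \in \bb{C}^*$, there is thus $u \in j(A^e)$ compatible with $q \circ e^*$. Then $q \cup (u \circ (e^*)^{-1})$ is a condition which captures $A$. Openness is clear.
\end{proof}

Let $h = \bigcup H$. Define $q_0$, with domain $\{\xi^* \mid \xi < \lambda\}$, by
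\[
q_0(\xi^*) = \begin{cases} h(\xi) & \text{if } \xi < \theta, \\ \xi & \text{if } \theta \leq \xi < \lambda. \end{cases}
\]
Since $h \in M_2$ and $\lambda < j(\kappa)$, we have $q_0 \in \bb{C}^*$. Since $|\mathcal{A}| < j(\kappa)$ in $M_2$, there is a single $q \leq q_0$ which captures every maximal antichain in $\mathcal{A}$. Let
\[
\mathcal{A}_q = \{A \in \mathcal{A} \mid q \text{ captures } A\} \qquad \text{and} \qquad W = \Big\{\bigvee A \mid A \in \mathcal{A}_q\Big\}.
\]
By (\ref{nonew}), both $\mathcal{A}_q$ and $W$ are in $V_0[H]$.

\begin{claim}
$W$ is an ultrafilter on $\bb{B}(\lambda)$ which is closed under meets of length less than $\kappa$.
\end{claim}

\begin{proof}
Given $b \in \bb{B}(\lambda)$, choose in $V_0$ a maximal antichain $A_0 \cup A_1$ of $\bb{C}(\lambda)$ with $\bigvee A_0 = b$ and $\bigvee A_1 = \neg b$. By the $\kappa^+$-c.c., it lies in $\mathcal{A}$, so $q$ captures it. Then $q$ captures $A_0$ or $A_1$, and so $W$ contains $b$ or $\neg b$.

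It is now enough to show that any fewer than $\kappa$ members of $W$ have a nonzero meet. Let $\gamma < \kappa$, and let $\langle A_i \mid i < \gamma \rangle \in V_0[H]$ be a sequence from $\mathcal{A}_q$. As $\bb{C}(\theta)$ is $\kappa$-closed, the sequence is in $V_0$. Let $e$ be a common support. Then $\langle A_i^e \mid i < \gamma \rangle$ belongs to $\mathcal{H}$, and its image under $j$ is $\langle j(A_i^e) \mid i < \gamma \rangle$. The condition $q \circ e^* \in j(\bb{C}(\kappa))$ extends a member of each $j(A_i^e)$. By elementarity, some $u \in \bb{C}(\kappa)$ extends a member of each $A_i^e$. Then $u \circ e^{-1} \in \bb{C}(\lambda)$ lies below $\bigvee A_i$ for every $i < \gamma$.
\end{proof}

Two clauses remain. Let $p \in H$, and let $e$ support $\{p\}$. Then $j(\{p\}^e) = \{p \circ e\}$, and for $\alpha \in \mathrm{dom}(p \circ e)$ we have
\[
q(e^*(\alpha)) = q(e(\alpha)^*) = h(e(\alpha)) = p(e(\alpha)).
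\]
So $q$ captures $\{p\}$, and $p \in W$. Finally, let $\theta \leq \xi < \eta < \lambda$, and choose $e \in \mathcal{E}$ with $e(0) = \xi$ and $e(1) = \eta$. Then $j(A_{\xi \eta}^e)$ is the set of all injections from $\{0,1\}$ to $j(\kappa)$. As $q(e^*(0)) = \xi$ and $q(e^*(1)) = \eta$, the condition $q$ captures $A_{\xi \eta}$.
\end{proof}

\section{PMEA and the failure of SCH} \label{mainsect}

We can now assemble the model. Assuming GCH costs nothing in consistency strength, since it can be forced while preserving all supercompact cardinals.

\begin{theorem} \label{tallthm}
Assume GCH, and suppose $\kappa < \theta$ are supercompact. Then there is a forcing extension in which $\kappa$ is strongly tall, $\square_\kappa$ holds, and there is a cardinal $\mu > \kappa$ with $\cf(\mu) = \omega$ and $\mu^\omega = \mu^{++}$.
\end{theorem}

\begin{proof}
Let $\bb{P}$ be the preparation from Section \ref{cohensect}, and let $G$ be $\bb{P}$-generic over $V$. In $V[G]$, GCH holds from $\kappa$ on and $\theta$ is supercompact, so we may fix $\mu \in (\kappa, \theta)$ which is $\mu^{++}$-supercompact. By a theorem of Silver (see \cite[Section 12]{cummings}), an Easton support iteration of Cohen forcings of size $\mu^{++}$ forces that $\mu$ is measurable and $2^\mu = \mu^{++}$. We begin this iteration above $\kappa$, so that it is $\kappa^+$-closed. Let $\bb{Q}$ be this iteration followed by Prikry forcing at $\mu$. Then $\bb{Q}$ is a $\kappa^+$-weakly closed Prikry-type poset of size less than $\theta$.

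Let $K$ be $\bb{Q}$-generic over $V[G]$, and let $V_0 = V[G * K]$. In $V_0$, $2^\kappa = \kappa^+$ and $\mu$ is a strong limit cardinal of cofinality $\omega$ with $\mu^\omega = 2^\mu = \mu^{++}$.

In $V_0$, let $\bb{S}$ be Jensen's poset for adding a $\square_\kappa$-sequence by initial segments (see \cite[Section 6]{cummings}). It adds no $\kappa$-sequences of ordinals and has size $\kappa^+$, so it preserves cofinalities. Let $S \times H$ be $(\bb{S} \times \bb{C}(\theta))$-generic over $V_0$. We claim that $V_0[S][H]$ is as required.

The models $V_0$ and $V_0[S]$ have the same $\kappa$-sequences of ordinals. They therefore have the same posets $\bb{C}(\lambda)$, the same algebras $\bb{B}(\lambda)$, and the same sequences of length less than $\kappa$ from these algebras. For each $\lambda \geq \theta$, Lemma \ref{separatinglemma} gives an ultrafilter on $\bb{B}(\lambda)$ in $V_0[H]$ which is separating over $H$, and it is still separating when $V_0[S]$ is taken as the ground model. Moreover, $\theta$ is supercompact in $V_0[S]$, which is an extension of $V$ by a poset of size less than $\theta$. By Lemma \ref{talllemma}, applied over $V_0[S]$, $\kappa$ is strongly tall in $V_0[S][H]$.

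Finally, $V_0[S][H]$ has the same cofinalities and the same countable sequences of ordinals as $V_0$. Thus it satisfies $\square_\kappa$ and $\mu^\omega = \mu^{++}$.
\end{proof}

\begin{remark}
Solovay's theorem therefore does not extend to strongly tall cardinals. By contrast, Goldberg \cite[Theorem 11.1]{goldberg} showed that, under the Ultrapower Axiom, the least ordinal which is mapped arbitrarily high by ultrapower embeddings is supercompact.
\end{remark}

\begin{theorem} \label{mainthm}
Assume GCH, and suppose there are two supercompact cardinals. Then there is a forcing extension in which:
\begin{enumerate}
\item PMEA holds, and hence every normal Moore space is metrizable;
\item there is a cardinal $\mu > \cont$ with $\cf(\mu) = \omega$ and $\mu^\omega = \mu^{++}$, and hence SCH fails;
\item $\square_{\cont}$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Force with $\bb{M}(\kappa)$ over the model of Theorem \ref{tallthm}. In the extension, $\cont = \kappa$, and (1) holds by Theorem \ref{randomthm} and Fact \ref{nyikosfact}. Since $\bb{M}(\kappa)$ is c.c.c.\ and has size $\kappa < \mu$, it preserves cofinalities, the value of $\mu^\omega$, and $\square_\kappa$.
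\end{proof}

\begin{remark}
By (3), this model has a non-reflecting stationary set of ordinals of countable cofinality below $\cont^+$. As a subspace of $\cont^+$, such a set is first countable and not metrizable, although all of its subspaces of size at most $\cont$ are metrizable. So NMSC can hold while this form of reflection fails above the continuum.
\end{remark}

\section{Strong limit cardinals} \label{stronglimitsect}

In the model of Theorem \ref{mainthm}, $2^{\cont} \geq \theta > \mu$. We now show that clauses (1) and (2) of that theorem cannot hold with $\mu$ a strong limit.

\begin{definition}
An uncountable cardinal $\sigma$ is \emph{measured} if there is a $\cont$-additive total measure on $\sigma$ for which all sets of size less than $\sigma$ are null.
\end{definition}

A measured cardinal has cofinality at least $\cont$. The next lemma is a real-valued version of the descent argument of Kunen and Prikry \cite{kp}.

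\begin{lemma} \label{descentlemma}
Suppose $\eta > \cont$ and $\eta^+$ is measured.
\begin{enumerate}
\item If $\eta$ is regular, then $\eta$ is measured.
\item If $\cf(\eta) < \cont$, then all sufficiently large regular $\nu < \eta$ are measured.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ witness that $\eta^+$ is measured. We first observe that a regular uncountable $\nu$ is measured provided there is $f : \eta^+ \rightarrow \nu$ such that $m(\{\beta \mid f(\beta) \geq \xi\}) \geq 1/2$ for all $\xi < \nu$. Indeed, these measures are non-increasing in $\xi$, hence constant from some $\xi_0$ on. Condition $m$ on $\{\beta \mid f(\beta) \geq \xi_0\}$ and take its image under $f$. Every bounded subset of $\nu$ is then null.

For $\beta < \eta^+$, fix an injection $e_\beta : \beta \rightarrow \eta$. For $\alpha < \eta^+$ and $i < \eta$, let $Y(\alpha, i) = \{\beta > \alpha \mid e_\beta(\alpha) < i\}$. For fixed $\alpha$, these sets increase with $i$ and their union has measure one. In case (2), $\cont$-additivity gives $i_\alpha < \eta$ with $m(Y(\alpha, i_\alpha)) \geq 1/2$. In case (1), we may assume the same, since otherwise the observation applies to $\beta \mapsto e_\beta(\alpha)$ and we are done.

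Fix $i < \eta$ such that $i_\alpha = i$ for $\eta^+$ many $\alpha$. Let $\nu$ be any regular uncountable cardinal with $i < \nu \leq \eta$, and choose distinct $\alpha_\xi$, for $\xi < \nu$, with $i_{\alpha_\xi} = i$. Each $\beta$ lies in at most $|i|$ of the sets $Y(\alpha_\xi, i)$, so $f(\beta) = \sup\{\xi \mid \beta \in Y(\alpha_\xi, i)\}$ is less than $\nu$. The observation now shows that $\nu$ is measured.
\end{proof}

Suppose $\eta$ is the supremum of an increasing sequence $\langle \eta_n \mid n < \omega \rangle$ of infinite cardinals. There is then a matrix $\langle D(n, \beta) \mid n < \omega, \beta < \eta^+ \rangle$ such that:
\begin{itemize}
\item the sets $D(n, \beta)$ increase with $n$, have union $\beta$, and satisfy $|D(n, \beta)| \leq \eta_n$;
\item if $\alpha \in D(n, \beta)$, then $D(n, \alpha) \subseteq D(n, \beta)$.
\end{itemize}
To build one, fix injections $e_\beta : \beta \rightarrow \eta$, and recursively let $D(n, \beta)$ be the union of the sets $D(n, \alpha) \cup \{\alpha\}$ with $e_\beta(\alpha) < \eta_n$. This is a \emph{transitive $\omega$-covering matrix} for $\eta^+$. We need the following property of such matrices.

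\begin{fact}[Lambie-Hanson {\cite[Proposition 2.3]{lh}}] \label{coherencefact}
If $\cont \leq \eta$ and $X \subseteq \eta^+$ is countable, then there is $\gamma_X < \eta^+$ such that, for every $\beta \in [\gamma_X, \eta^+)$ and all sufficiently large $n$, $X \cap D(n, \beta) = X \cap D(n, \gamma_X)$.
\end{fact}

The proof of the next lemma verifies Viale's covering property and then uses his counting argument from \cite{viale}.

\begin{lemma} \label{coveringlemma}
Suppose $\eta$ is a singular strong limit cardinal of cofinality $\omega$ and $\eta^+$ is measured. Then $2^\eta = \eta^+$.
\end{lemma}

\begin{proof}
Let $m$ witness that $\eta^+$ is measured, and fix a matrix as above. For each $\alpha < \eta^+$ there is $n$ such that $m(\{\beta \mid \alpha \in D(n, \beta)\}) > 1/2$. Fix $n$ for which this holds for all $\alpha$ in an unbounded set $T \subseteq \eta^+$.

Let $X \subseteq T$ be countable. By Fact \ref{coherencefact} and countable additivity, there is $k \geq n$ such that $B = \{\beta \mid X \cap D(k, \beta) = X \cap D(k, \gamma_X)\}$ has measure greater than $1/2$. For every $\alpha \in X$, there is then $\beta \in B$ with $\alpha \in D(n, \beta) \subseteq D(k, \beta)$. Hence $X \subseteq D(k, \gamma_X)$.

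Thus every countable subset of $T$ is included in an entry of the matrix. There are $\eta^+$ entries, each with fewer than $\eta$ subsets, so $2^\eta = \eta^\omega \leq |[T]^\omega| \leq \eta^+$.
\end{proof}

\begin{theorem} \label{gapthm}
Assume PMEA, and let $\mu$ be a singular strong limit cardinal of cofinality $\omega$. Then one of the following holds:
\begin{enumerate}
\item $2^\mu = \mu^+$, and all sufficiently large regular cardinals below $\mu$ are measured;
\item $2^\mu > \mu^{+\cont}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m$ be a $\cont$-additive total measure on ${^\mu}2$ which extends the product measure. If $Y \subseteq {^\mu}2$ and $|Y| < \mu$, then $2^{|Y|} < \mu$, so infinitely many $\alpha < \mu$ yield the same sequence $\langle y(\alpha) \mid y \in Y \rangle$. All members of $Y$ are constant on this infinite set of coordinates, so $Y$ is null. As $\cf(\mu) = \omega$, sets of size $\mu$ are null as well. Conditioning $m$ on a non-null set of least size, we see that some cardinal in $(\mu, 2^\mu]$ is measured. Let $\sigma$ be the least one.

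Suppose that (2) fails. By K\"onig's theorem, $2^\mu \neq \mu^{+\cont}$, so $\sigma = \mu^{+\xi}$ for some $\xi$ with $0 < \xi < \cont$. Since $\cf(\sigma) \geq \cont$, $\xi$ is a successor ordinal, and we can write $\sigma = \eta^+$. The cardinal $\eta$ is either regular or of cofinality less than $\cont$. If $\eta > \mu$, Lemma \ref{descentlemma} contradicts the minimality of $\sigma$. So $\sigma = \mu^+$, and (1) follows from Lemmas \ref{coveringlemma} and \ref{descentlemma}.
\end{proof}

\begin{corollary}
Assume PMEA. Then either $2^\mu = \mu^+$ for all sufficiently large singular strong limit cardinals $\mu$, or there is a closed unbounded class $C$ such that $2^\mu > \mu^{+\cont}$ for all $\mu \in C$ of cofinality $\omega$.
\end{corollary}

\begin{proof}
If all sufficiently large regular cardinals are measured, the first alternative holds at cofinality $\omega$ by Lemma \ref{coveringlemma}, and then at uncountable cofinalities by Silver's theorem. Otherwise, let $C$ be the class of uncountable strong limit cardinals which are limits of regular cardinals that are not measured, and apply Theorem \ref{gapthm}.
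\end{proof}

We have not been able to decide whether alternative (2) of Theorem \ref{gapthm} can occur.

\begin{question}
Is PMEA, or NMSC, consistent with the failure of SCH at a strong limit cardinal?
\end{question}

\end{document}
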